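# Contact growth without pair condensation in a rapidly quenched Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a spin-balanced Fermi gas with zero-range interactions whose scattering length is ramped rapidly compared with the Fermi time. The gas starts in an interacting thermal state, either weakly attractive or in the strongly interacting crossover, and may be normal or superfluid. From the full many-body dynamics we prove that, in this limit, the ramp multiplies the pair field by one complex number, which solves a two-body integral equation. The contact can therefore grow by an arbitrarily large factor while the normalized pair momentum distribution, including its condensed fraction, stays fixed. The limit is uniform in the volume and the interaction range. For ramps towards unitarity we also obtain explicit bounds on the growth of the contact that hold at all times.

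---

When the interactions in a quantum gas are changed abruptly, correlations at different distances adjust at different rates. In a two-component Fermi gas both ends of this range can be observed. The contact counts pairs at vanishing separation and determines the work done by a ramp [1]. The centre-of-mass momentum distribution of the pairs reveals long-range order [2,3]. Dyke *et al.* [4] ramped a weakly attractive gas to unitarity and inferred from its energy that the contact grows substantially within 50 μs, well before a condensate forms. Their measurement leaves open the law governing this growth and its relation to the pair momentum distribution.

Most theory of the earliest stage rests on few-body models. These predict linear contact growth after a quench from an ideal gas [5], and a square-root onset when the initial scattering length is finite [6]. Qi, Shi and Zhai [7] obtained a two-body integral equation for general ramps. They carried it over to an initially noninteracting gas by discarding configurations with additional atoms nearby. Sharell and Enss [8] recently solved that equation for quenches and power-law drives, representing the medium by a phenomenological decay time. The virial expansion is controlled, but requires high temperature [9]. Likewise, the preservation of pair momenta in rapid-ramp imaging has been analysed by evolving pairs independently [10,11]. To our knowledge, these reductions have not been derived for a degenerate gas that is already interacting.

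In this letter, we prove the reduction for such a gas, at the level of the pair field operator. The separation of timescales seen in Ref. [4] then becomes an exact statement for fast ramps of any Lipschitz shape. The two-body equation itself is that of Refs. [7,8]. What we add is that it governs a correlated many-body state, with one amplitude common to all pair momenta and with no additional incoherent contribution to the contact. No correlation function is assumed to factorize.

We set $\hbar=m=k_B=1$ and regularize the interaction on a cubic lattice of spacing $b$ [12], in an antiperiodic cube of volume $V$. Write $\int dx=b^3\sum_x$, $\int_k=V^{-1}\sum_k$ and $\epsilon_k=2b^{-2}\sum_j(1-\cos k_jb)\simeq k^2$. The Hamiltonian is

$$
H(t)=\sum_{k\sigma}\frac{\epsilon_k}{2}\hat n_{k\sigma}-g(t)\int dx\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow ,\qquad \frac1g=G+\alpha(t),
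\tag{1}
$$

where $G=\int_k\epsilon_k^{-1}$, $\alpha=-1/(4\pi a)$ and $a$ is the scattering length. The initial state $\rho$ is the grand canonical state of $H(0)$ at temperature $T>0$ and chemical potential $\mu$. Translation, inversion and spin symmetry hold at all times.

For Heisenberg operators we define $(X,Y)=\mathrm{tr}\,\rho X^\dagger Y$ and $\|X\|^2=(X,X)$. Fields without a position argument are at the origin. The pair field is $d=g\psi_\downarrow\psi_\uparrow$, the contact density is $C=\|d\|^2$, and the energy density obeys $\dot E=\dot\alpha C$ [1,12].

To define a fast ramp, fix $\mu/T$ and put $k_0=\sqrt T$. We show below that the density is $O(k_0^3)$. Fix a Lipschitz function $\alpha(t)$ for $t\le t_*$, equal to $\alpha_i\ge0$ for $t\le0$ and of either sign afterwards. We take

$$
k_0\to0,\qquad b\to0,\qquad Vk_0^3\to\infty
\tag{2}
$$

at arbitrary relative rates. We call $\alpha_i>0$ the *weak* case and $\alpha_i=0$ the *resonant* case. In the resonant case any fixed multiple of $k_0$ may be added to $\alpha(t)$ in Eq. (1), so the initial state can lie on either side of unitarity.

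Our main result is that, in the limit (2) and for every $t\in[0,t_*]$,

$$
\frac{\|d(t)-\xi(t)\,d(0)\|^2}{C(0)}\longrightarrow0,
\tag{3}
$$

where $\xi$ is the unique bounded solution of

$$
\xi(t)=1+\frac{e^{i\pi/4}}{\sqrt\pi}\int_0^t\left[\frac{\xi(s)}{a(s)}-\frac1{a_i}\right]\frac{ds}{\sqrt{t-s}} .
\tag{4}
$$

To see what this implies, decompose $d$ into its orthogonal components $d_Q$ of total momentum $Q$. The normalized pair momentum distribution is $p_Q=\|d_Q\|^2/C$, and $p_0$ is the condensed fraction of these pairs. By the Cauchy–Schwarz inequality, Eq. (3) gives

$$
\frac{C(t)}{C(0)}\to|\xi(t)|^2,\qquad \sum_Q|p_Q(t)-p_Q(0)|\to0,
\tag{5}
$$

the latter whenever $\xi(t)\neq0$.

The derivation has three stages. We first bound the number of atoms at high momentum. We then show that the overlap of the evolving pair amplitude with $d(0)$ obeys the two-body Schrödinger equation. Finally, by counting atoms, we show that this overlap accounts for the whole contact.

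Below, $|k|$ means $\sqrt{\epsilon_k}$, which obeys the triangle inequality, and $\lesssim$ omits constants independent of $k_0,b,V$. Let $c=\sqrt C$, let $n_k$ be the occupation per spin, and set $n=\int_kn_k$. With $\int_{<q}$ and $\int_{>q}$ denoting restrictions on $|k|$, define

$$
N_q=\int_{>q}n_k,\quad G_q=\int_{<q}\frac1{\epsilon_k},\quad
U_q=\int_{>q}\epsilon_k\Big(\sqrt{n_k}-\frac c{\epsilon_k}\Big)^2,\quad W_q=E-\int_{<q}\epsilon_kn_k .
$$

Here $G_q\simeq q/2\pi^2$, and $U_q$ measures the deviation from a pure $C/k^4$ tail:

$$
\Big|\sqrt{N_q}-c\Big(\int_{>q}\epsilon_k^{-2}\Big)^{1/2}\Big|\le\frac{\sqrt{U_q}}q .
\tag{6}
$$

Let $\psi^f$ be the field with mode $k$ weighted by $f_k$, and let $\psi^{<q},\psi^{>q}$ be the fields with sharp cutoffs. We need three pair operators,

$$
P_q=\psi_\downarrow^{<q}\psi_\uparrow^{<q},\qquad R_q=\psi_\downarrow\psi_\uparrow^{<q},\qquad \Pi_q=\psi_\downarrow\psi_\uparrow-\psi_\downarrow^{>q}\psi_\uparrow^{>q}.
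$$

The equation of motion $i\dot\psi_\uparrow=-\frac12\Delta\psi_\uparrow-\psi_\downarrow^\dagger d$ gives the exact flux

$$
\dot N_q=2\,\mathrm{Im}\,(R_q,d).
\tag{7}
$$

The Pauli principle gives the operator norm $\|\psi^f\|_{\rm op}^2=\int_k|f_k|^2$. Adding one momentum shell at a time, we therefore find, for $X=P_q,R_q,\Pi_q$ and $k_0\le\kappa\le q$,

$$
\|X-P_\kappa\|\lesssim\sum_{p=\kappa,2\kappa,4\kappa,\dots\le q}p^{3/2}\sqrt{N_p}.
\tag{8}
$$

The same estimate holds when the two fields are at different points.

To control the attraction we use an inequality valid for any state with our symmetries,

$$
\|\psi_\downarrow\psi_\uparrow\|\le\int_k\sqrt{n_k}.
\tag{9}
$$

Its proof adapts Goto's stability argument [13], which builds on Lieb's spin-reflection positivity [14], to an arbitrary even dispersion $h_k>0$. On the spinless Fock space, let $\gamma_x$ be the site annihilators and $\hat n_x=\gamma_x^\dagger\gamma_x$. Put $J=\sum_kh_k\hat n_k$, $\Gamma=\prod_kh_k^{-\hat n_k}$ and $M=b^3\int_kh_k^{-1}$. The anticommutation relations give $\gamma_x\Gamma\gamma_x^\dagger\le M\Gamma$ and $\sum_x\gamma_x^\dagger\Gamma\gamma_x=J\Gamma$.

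With the vacuum removed, the positive map $X\mapsto J^{-1/2}(\sum_x\hat n_xX\hat n_x)J^{-1/2}$ thus sends $\Gamma$ to at most $M\Gamma$. Every Hermitian matrix lies between multiples of $\pm\Gamma$, so the spectral radius is at most $M$. The map is self-adjoint for the product $\mathrm{tr}\,X^\dagger J^{1/2}YJ^{1/2}$. Hence

$$
\sum_x\mathrm{tr}\,X^\dagger\hat n_xX\hat n_x\le M\,\mathrm{tr}\,X^\dagger J^{1/2}XJ^{1/2}\le\frac M2\,\mathrm{tr}\,X^\dagger(JX+XJ).
$$

Reading $X$ as the coefficient matrix of a two-species state and averaging over states, we obtain $\|\psi_\downarrow\psi_\uparrow\|^2\le\int_kh_k^{-1}\int_kh_kn_k$. Letting $h_k\to n_k^{-1/2}$ proves Eq. (9).

Applied to the state with its low modes emptied, Eq. (9) gives $(G+\alpha)C=(d,\psi_\downarrow\psi_\uparrow)\le\mathrm{Re}(d,\Pi_q)+c\int_{>q}\sqrt{n_k}$. Combining this with $E=\int_k\epsilon_kn_k-(G+\alpha)C$ cancels the divergent constant $G$:

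$$
W_q\ge U_q+(\alpha+G_q)C-2\,\mathrm{Re}(d,\Pi_q).
\tag{10}
$$

One consequence is that $d$ can be approximated by pairs with bounded momenta. Suppose that, for some $A$ and $K\ge k_0$, we have $C\lesssim A^2$, $\int_{<K}\sqrt{n_k}\lesssim AK$ and $U_K,W_K,|\alpha|C\lesssim A^2K$. Then for each fixed large integer $L$ there is a $q\in\{KL^2,KL^4,\dots,KL^{2L}\}$ with

$$
\|d-P_q/G_q\|^2\lesssim A^2/\sqrt L .
\tag{11}
$$

Indeed, for one of these $q$ the components $d_Q$ with $q/L<|Q|<qL$ have total weight at most $C/L$. Equation (6) gives $N_p\lesssim A^2/p$ for $p\ge K$, so the mixed pair $\psi_\downarrow^{>q}\psi_\uparrow^{<q}$ has norm $O(Aq)$. In its part with $|Q|\le q/L$, the $\uparrow$ momentum lies in a shell of thickness $q/L$. In its part with $|Q|\ge qL$, the $\downarrow$ momentum exceeds $(L-1)q$. Both parts have norm $O(Aq/\sqrt L)$, and therefore $|(d,\Pi_q-P_q)|\lesssim A^2q/\sqrt L$.

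Next, $\int_{<q}\sqrt{n_k}=cG_q+O(A\sqrt{Kq})$ by the bound on $U_K$, and this quantity bounds $\|P_q\|$ by Eq. (9). Using $\epsilon_kn_k+C/\epsilon_k\ge2c\sqrt{n_k}$ for $K<|k|<q$ in Eq. (10) gives $\mathrm{Re}(d,\Pi_q)\ge CG_q-O(A^2\sqrt{Kq})$. Expanding the square now yields Eq. (11).

We turn to the initial state. Its grand potential density satisfies $\Omega\le\Omega_0$, the ideal-gas value, because the interaction is attractive. Set $\tilde\epsilon_k=\epsilon_k$ below a cutoff $K$ and $\tilde\epsilon_k=\lambda K^{3/2}|k|^{1/2}$ above it. For a small numerical constant $\lambda$, we have $\int_{>K}\tilde\epsilon_kn_k\le(U_K+G_KC)/2$. Let

$$
\mathcal F=\int_k\big[(\tilde\epsilon_k-2\mu)n_k-2Ts(n_k)\big],
$$

where $s$ is the binary entropy. Subadditivity of entropy and Eq. (10) give

$$
\Omega-\mathcal F\ \ge\ W_K-\tfrac12(U_K+G_KC)\ \ge\ \tfrac12U_K+(\alpha+\tfrac12G_K)C-2\,\mathrm{Re}(d,\Pi_K).
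\tag{12}
$$

First take $K$ to be a fixed multiple of $k_0$, large enough that $\alpha\ge-G_K/4$. Then $2c\|\Pi_K\|\le G_KC/8+O(Tn)$. Minimizing mode by mode shows that $\mathcal F$ exceeds any fixed multiple of $Tn$, up to $O(k_0^5)$. It follows that

$$
n\lesssim k_0^3,\qquad C\lesssim k_0^4,\qquad U_K,W_K\lesssim k_0^5 .
\tag{13}
$$

In the weak case these bounds improve if we take $K$ small but fixed. For $k_0\le q\le K$, mode-by-mode minimization gives $\mathcal F\ge\Omega_0+\frac\lambda2q^2N_q-O(k_0^7/q^2)$, where the error bounds the thermal tail above $q$. Hence

$$
q^2N_q+U_K+\alpha C\lesssim c\|\Pi_K\|+k_0^7/q^2 .
$$

Equation (8) then gives $\|\Pi_K\|\lesssim k_0^3+(Kc\|\Pi_K\|)^{1/2}$, so $\|\Pi_K\|\lesssim k_0^3+Kc$. For $K$ a small enough multiple of $\alpha_i$, we conclude that $C,U_K,W_K\lesssim k_0^6$. Convexity of $\mathcal F$ also gives $T\int_{<K}(n_k-n_k^0)^2\lesssim k_0^6$, where $n^0_k$ is the ideal Fermi function.

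Set $A=k_0^2$ in the resonant case, and $A=n^0\equiv\int_kn_k^0$, which is of order $k_0^3$, in the weak case. For a large fixed $K$ we claim that, throughout the ramp,

$$
C,\ U_K,\ W_K\lesssim A^2,\qquad N_q\lesssim\frac{k_0^7}{q^4}+\frac{A^2}{q^2}\quad(k_0\le q\le K).
\tag{14}
$$

This holds initially, by the preceding bounds and Eq. (6), since $U_K$ and $W_K$ decrease with $K$. Choose $K$ so that $\alpha(t)+G_K\ge2$. Let $Z$ be $k_0^3$ plus the sum in Eq. (8) from $k_0$ to $K$, and let $I(t)=\int_0^t(C+Z^2)\,ds$.

By Eq. (7), every $N_q$ with $q\le K$ changes by $O(I)$. So do $E$ and $\int_{<K}\epsilon_kn_k=\int_0^K2q(N_q-N_K)\,dq$. Thus $Z^2,W_K\lesssim A^2+I$. Equation (10) gives $C+U_K\le W_K+O(Z^2)$, so $\dot I\lesssim A^2+I$. Gronwall's inequality proves Eq. (14). In particular, for $\kappa=Lk_0$,

$$
\|R_q-P_\kappa\|+\|\Pi_q-P_\kappa\|\lesssim A\,(\sqrt q+L^{-1/2}).
\tag{15}
$$

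The next step will let us discard collisions with a third atom. Let $v=\psi_\uparrow^{<\kappa}$ at $t=0$, with $L$ fixed. Let $dm(\omega)$ be its spectral measure, of mass $\|v\|^2$, where $\omega$ is the amount by which $v$ lowers $H(0)-\mu\hat N$. Detailed balance and the equation of motion give

$$
\int e^{\omega/T}dm=\int_{<\kappa}(1-n_k),\qquad\int\omega\,dm=\int_{<\kappa}\nu_kn_k-(R_\kappa,d),
\tag{16}
$$

with $\nu_k=\epsilon_k/2-\mu$. Together with Eq. (13), these imply $\int|\omega|\,dm\lesssim Tk_0^3$.

Define $\tilde v$ by multiplying the matrix elements of $v$ by $e^{-(\omega/\Lambda T)^2}$, a standard smoothing [15]. Then $\|v-\tilde v\|^2\lesssim k_0^3/\Lambda$. The operator $B=\rho^{-1/2}\tilde v\rho^{1/2}$ is obtained from $v$ by a shifted Gaussian filter of height $e^{\Lambda^2/16}$. Writing this filter as a time average gives $\|B\|_{\rm op}\le e^{\Lambda^2/16}\|v\|_{\rm op}$. Since $X\tilde v\rho^{1/2}=X\rho^{1/2}B$,

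$$
\|X\tilde v\|\le e^{\Lambda^2/16}\|v\|_{\rm op}\|X\|
\tag{17}
$$

for every operator $X$, including operators at later times.

We can now approximate $P_\kappa/k_0^3$ arbitrarily well by $\tilde v_\downarrow\tilde v_\uparrow/k_0^3$, choosing first $\Lambda_\uparrow$ and then $\Lambda_\downarrow$ large. This product carries momentum at most $2\kappa$, and its commutator with $H(0)$ has operator norm $O(T)$.

Call an operator $e$ *slow* if $\|e\|=1$, if $\|Xe\|\le\|X\|/k_0$ for all $X$, and if both its maximal momentum and $\|[H(0),e]\|$ tend to zero. Letting $L$ and $\Lambda_\sigma$ diverge sufficiently slowly in the limit (2), the construction produces slow operators. For these, $\|\psi_\sigma(x,t)e\|\le\sqrt n/k_0\to0$.

For a slow $e$, consider the pair amplitude $F(x,y)=\psi_\downarrow(y)\psi_\uparrow(x)$, which obeys

$$
i\dot F=-\tfrac12(\Delta_x+\Delta_y)F-\delta(x-y)d(x)+\psi_\downarrow^\dagger(x)\psi_\downarrow(y)d(x)+\psi_\uparrow^\dagger(y)\psi_\uparrow(x)d(y).
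\tag{18}
$$

Integrate it against a test function $\Theta(x,y)$, and define

$$
\|\Theta\|_*=\int dx\,\|\Theta(x,\cdot)\|_2+\int dy\,\|\Theta(\cdot,y)\|_2+\|\Theta\|_1 .
$$

Splitting both fields at $K$ and using Eqs. (8) and (14) gives $\|F(\Theta)\|\lesssim A\|\Theta\|_*$. In the overlap of $e$ with either of the last two terms of Eq. (18), move $\psi^\dagger$ onto $e$ and bound the smeared annihilator by its operator norm. The result is at most $\|\psi e\|\,c\,\|\Theta\|_*=o(A)\|\Theta\|_*$.

By the Arzelà–Ascoli theorem, $(e,F)/A$ converges along a subsequence to a tempered distribution $\phi$, locally uniformly in time. Also $(e,d)/A$ converges weakly in time to a bounded function $\xi$. Because $e$ carries vanishing momentum, $\phi$ depends only on $r=x-y$, and

$$
i\partial_t\phi=-\Delta\phi-\xi(t)\delta(r).
\tag{19}
$$

To find the boundary condition, take $\Theta=w(\frac{x+y}2)\chi_\tau(x-y)$. Here $w$ is smooth and compactly supported with unit integral, and $\chi_\tau$ has Fourier transform $(1-e^{-\tau\epsilon_k})/\epsilon_k$. Then $-\Delta\chi_\tau=\delta-\delta_\tau$, where $\delta_\tau$ is the heat kernel. In $F(x,x)-\chi_\tau(0)d(x)=[G+\alpha-\chi_\tau(0)]d(x)$, the constant $G$ cancels. Both $\Theta$ and the remaining kinetic terms, which contain second differences of $w$, have $\|\cdot\|_*=O(\tau^{1/4})$. Taking the limit (2) and then $\tau\to0$ gives, as distributions in time,

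$$
\lim_{\tau\to0}\int d^3r\,\delta_\tau(r)\Big[\phi-\frac{\xi}{4\pi |r|}\Big]=\alpha\,\xi .
\tag{20}
$$

For $t\le0$, slowness makes $\phi$ and $\xi$ independent of time. Then $\phi-\xi/4\pi|r|$ is harmonic with bounded local averages, and so is constant:

$$
\phi=\xi\,\big(\alpha_i+1/4\pi|r|\big)\qquad(t\le0).
\tag{21}
$$

Sharp momentum cutoffs may be used in these limits. By momentum conservation, a thin shell at $|k|\simeq q$ contributes to an overlap with $e$ at most $\sqrt{N_{q/2}}$ times the square root of its volume.

We next show that the initial pair field is itself slow. Precisely, there is a slow $e$ such that, for every fixed $q>0$,

$$
c(0)\gtrsim A,\qquad\|d(0)-c(0)e\|=o(A),\qquad\|P_\kappa-\alpha_id(0)\|=o(A),\qquad U_q(0)=o(A^2).
\tag{22}
$$

Consider first the weak case. Put $\eta_k=e^{-\nu_k/2T}$, and let $|f_k|\le1$ be supported below $\kappa$. Resolve Eq. (16) in $k$ and use $(1-e^{y/2})^2\le e^y-1-y$ with $y=(\omega-\nu_k)/T$. In Hilbert–Schmidt norm this gives

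$$
\|\psi^f\rho^{1/2}-\rho^{1/2}\psi^{f\eta}\|_{\rm HS}^2\le\int_{<\kappa}(1+\eta_k^2)(n_k^0-n_k)+\frac{|(R_\kappa,d)|}T=o(k_0^3).
$$

Applying the adjoint relation twice moves a creation operator around the trace, as in Gaudin's proof of Wick's theorem [16]:

$$
\langle\psi^{f\dagger}X\rangle=\langle X\psi^{f\eta^2\dagger}\rangle+o(k_0^{3/2})\|X\|_{\rm op}.
$$

Take $X=v_\downarrow^\dagger v_\downarrow v_\uparrow$ and $f_k=1-n_k^0$ below $\kappa$, so that $f_k\eta_k^2=n_k^0$. The anticommutator then gives $\|P_\kappa\|^2=\langle v_\downarrow^\dagger v_\downarrow\rangle\int_{<\kappa}n_k^0+o(A^2)$. Thus $\|P_\kappa\|/A\to1$ as $L\to\infty$, and we may choose a slow $e$ with $\|e-P_\kappa/A\|\to0$.

By Eq. (21), $(e,R_q)/A\to\xi(\alpha_i+q/2\pi^2)$. Comparison with Eq. (15) as $q\to0$ gives $\xi=1/\alpha_i$, and hence $\liminf C/A^2\ge\alpha_i^{-2}$. This holds for every positive coupling. Since $\partial\Omega/\partial\alpha=C$, Fatou's lemma yields $\Omega_0-\Omega\ge[1-o(1)]A^2/\alpha_i$, the familiar mean-field shift. On the other hand, Eq. (12) gives, for small fixed $K$,

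$$
\tfrac12U_K+\alpha_i\|d-\Pi_K/\alpha_i\|^2\le\Omega-\Omega_0+\|\Pi_K\|^2/\alpha_i+o(A^2).
$$

By Eq. (15), the right side is at most $[O(\sqrt K)+o(1)]A^2$. Sending $K\to0$ proves Eq. (22).

In the resonant case, rescaling the weak-case lower bound shows that $C\gtrsim k_0^4$ when $\alpha$ is a sufficiently large fixed multiple of $k_0$. Concavity of $\Omega$ in $g$ makes $C$ nonincreasing in $\alpha$, so $c(0)\gtrsim A$. Equation (13) allows us to apply Eq. (11) with $K$ of order $k_0$, and smoothing the resulting $P_q$ supplies $e$. The last two parts of Eq. (22) follow from $\|P_\kappa\|\lesssim\kappa^3$ and Eq. (13).

From now on we use this $e$ and replace $A$ by the comparable quantity $c(0)$, so that $\xi=1$ for $t\le0$. The solution of Eq. (19) is the constant $\alpha_i$ plus the function with Fourier transform

$$
\phi_k(t)=\frac1{k^2}+i\int_0^te^{-ik^2(t-s)}[\xi(s)-1]\,ds .
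\tag{23}
$$

Let $u$ be the Laplace variable and $z=\sqrt{-iu}$. The integral in Eq. (20), minus $\alpha_i$, is obtained from $\xi-1$ by the multiplier

$$
\int\frac{d^3k}{(2\pi)^3}e^{-\tau k^2}\Big[\frac1{k^2+z^2}-\frac1{k^2}\Big]=-\frac z{4\pi}\,e^{\tau z^2}\mathrm{erfc}(z\sqrt\tau).
$$

Letting $\tau\to0$ and dividing by $z$ gives Eq. (4). This Volterra equation has a unique bounded solution, so all subsequences have the same limit. Its differentiated form shows that $\xi$ is Lipschitz. Integration by parts in Eq. (23) and the Riemann–Lebesgue lemma then give $k^2\phi_k\to\xi(t)$ at large $k$.

The factor $e^{\tau z^2}\mathrm{erfc}(z\sqrt\tau)$ is the transform of $\sqrt{-i\tau}/[\pi\sqrt t\,(t-i\tau)]$, an integrable approximate identity, so Eq. (20) holds uniformly in time. Differentiating $\int_{>q}e^{-\tau k^2}|\phi_k|^2$, letting $\tau\to0$ and using that $\alpha$ is real, we obtain for small $q$

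$$
\int_{>q}\big(|\phi_k(t)|^2-k^{-4}\big)=2\alpha_i\int_0^t\mathrm{Im}\,\xi\,ds+O(q).
\tag{24}
$$

It remains to exclude a part of $d(t)$ orthogonal to $d(0)$. First we note that the low modes do not move. The equation of motion and Eq. (17) show that $(\tilde v,v(t))$ changes by $O(k_0^5+ck_0^3)$ at fixed $L$ and $\Lambda$. By Eq. (7), $\|v(t)\|^2$ changes by $O(A^2)$. Hence $\|v(t)-v(0)\|^2=o(k_0^3)$, and a second use of Eq. (17) gives $\|P_\kappa(t)-P_\kappa(0)\|=o(k_0^3)$.

By Eqs. (15) and (22), $R_q(t)$ therefore differs from $\alpha_id(0)$ by $[O(\sqrt q)+o(1)]A$ in norm. Also $N_q(0)/C(0)\to\int_{>q}k^{-4}$, by Eqs. (6) and (22). Integrating the exact flux (7) and comparing with Eq. (24) gives

$$
\limsup\Big|\frac{N_q(t)}{C(0)}-\int_{>q}|\phi_k(t)|^2\Big|=O(\sqrt q).
\tag{25}
$$

We also have a lower bound in each momentum shell. Let $f$ and $h$ be smooth and compactly supported away from $k=0$. Translation invariance gives $(e,\psi_\downarrow\psi_\uparrow^{fh})=(Y,\psi_\uparrow^f)$, where $Y=\int dx\,\check h(x)\psi_\downarrow^\dagger(x)e(x)$ and $\check h$ is the Fourier kernel of $\bar h$. After normal ordering, $\|Y\|^2$ equals $\int_k|h|^2$ up to a term bounded by $\|\check h\|_1^2n/k_0^2$, which tends to zero. The Cauchy–Schwarz inequality, optimized over $h$, yields

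$$
\liminf\frac1{C(0)}\int_k|f|^2n_k(t)\ge\int_k|f|^2|\phi_k(t)|^2 .
\tag{26}
$$

Thus no shell holds fewer atoms than the two-body solution requires. By Eq. (25) with $q\to0$, no atoms are left over. Consequently $N_q(t)/C(0)\to\int_{>q}|\phi_k|^2$ for every $q>0$. Taking $q$ large in Eq. (6), with $U_q\lesssim A^2$, proves $C(t)/C(0)\to|\xi(t)|^2$.

Finally, Eq. (14) allows us to apply Eq. (11) at time $t$. The overlap $(e,P_q(t))/[c(0)G_q]$ tends to $(2\pi^2/q)(\alpha_i+\int_{<q}\phi_k)$, which approaches $\xi(t)$ at large $q$. Hence $(d(0),d(t))/C(0)\to\xi(t)$ at each time. Together with convergence of the norm, this proves Eq. (3).

As an application, let $1/a$ be ramped linearly from $1/a_i<0$ to zero in a time $t_q$ and then held. By Eqs. (5) and (14), the energy change is asymptotically $C(0)\int\dot\alpha|\xi|^2dt$. Iterating Eq. (4) once and restoring units gives

$$
\Delta E=\frac{\hbar^2C(0)}{4\pi ma_i}\left[1+\frac8{15}\sqrt{\frac{2t_q}{\pi t_a}}+O\Big(\frac{t_q}{t_a}\Big)\right],\qquad t_a=\frac{ma_i^2}\hbar .
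\tag{27}
$$

During the hold, the term $\xi/a$ in Eq. (4) vanishes, and $|\xi|^2\simeq4t/\pi t_a$ for $t\gg t_q,t_a$. The contact can therefore be amplified by any prescribed factor while $p_Q$ remains fixed.

In particular, a ramp much shorter than the Fermi time $\tau_F=\hbar/E_F$ need not leave the contact unchanged. That requires $t_q\ll t_a$. For the $^6$Li gas of Ref. [4], $a_i\approx-3700\,a_0$ gives $t_a\approx3.6$ μs. The shortest ramp there lasted about $14\,t_a$, whereas the leading correction in Eq. (27) falls to 10% only at $t_q\approx0.2$ μs. That ramp also had $t_q\approx2\tau_F$, outside the limit (2), so we make no quantitative comparison with its data.

The same tools give explicit bounds without any restriction on time. Take the zero-range and thermodynamic limits, and let $\alpha(t)\ge0$ be nonincreasing. Suppose the initial state has our symmetries and energy at most $E_0=\frac35nk_F^2$, where $k_F^3=6\pi^2n$. Then $E(t)\le E_0$.

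Let $\zeta=N_{k_F}/n$ be the fraction of atoms outside the Fermi sphere. Since $\|R_{k_F}\|\le n$, Eq. (7) gives $|\dot\zeta|\le2c$. Equation (10) gives $E\ge U_0$. Inside the sphere we use $\sqrt{n_k}\le1$. Outside it we use $k^2(\sqrt{n_k}-c/k^2)^2+y^2n_k\ge Cy^2/[k^2(k^2+y^2)]$, valid for any $y\ge0$. The result is

$$
0\ge E-E_0\ge\frac{Cy}{4\pi}-2cn-(k_F^2+y^2)\zeta n .
\tag{28}
$$

Optimizing over $y$ gives $c^4\le(16/9\pi^2)k_F^6\zeta(2c+k_F^2\zeta)$. Since $\zeta\le1$, this implies $c\le\frac56k_F^2\zeta^{1/3}$. Integrating $|\dot\zeta|\le2c$, we obtain

$$
\frac{36}{25}\frac{C(t)}{k_F^4}\ \le\ \zeta(t)^{2/3}\ \le\ \zeta(0)^{2/3}+\frac{20}9\frac t{\tau_F}.
\tag{29}
$$

Setting $y=0$ in Eq. (28) also gives $E_0-E\le\frac83nk_F^2\zeta^{1/3}$. Starting from the ideal Fermi sea, the contact thus grows at most as $t$ and the released energy at most as $\sqrt t$. For these ramps, the short-time exponents of Ref. [7] are many-body bounds at all times, although our constants are not optimal.

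In summary, we have shown that a fast interaction ramp multiplies the pair field of a thermal Fermi gas by the two-body amplitude $\xi(t)$. This determines the contact and the work done, and it leaves the condensed fraction of pairs unchanged. It applies to quenches from the BCS side to unitarity, and also to ramps from unitarity to the BEC side, where it establishes the preservation of pair momenta on which rapid-ramp imaging relies. Any change in the condensed fraction must come from effects that vanish in the limit (2). We have treated a uniform gas and have not obtained a rate of convergence in Eq. (3). Finding that rate, and following the condensate through times of order $\tau_F$, remain open problems.

---

[1] S. Tan, Ann. Phys. **323**, 2952 (2008); **323**, 2971 (2008).

[2] C. A. Regal, M. Greiner, and D. S. Jin, Phys. Rev. Lett. **92**, 040403 (2004).

[3] M. W. Zwierlein, C. H. Schunck, C. A. Stan, S. M. F. Raupach, and W. Ketterle, Phys. Rev. Lett. **94**, 180401 (2005).

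[4] P. Dyke, A. Hogan, I. Herrera, C. C. N. Kuhn, S. Hoinka, and C. J. Vale, Phys. Rev. Lett. **127**, 100405 (2021).

[5] A. G. Sykes *et al.*, Phys. Rev. A **89**, 021601(R) (2014).

[6] J. P. Corson and J. L. Bohn, Phys. Rev. A **91**, 013616 (2015).

[7] R. Qi, Z. Shi, and H. Zhai, Phys. Rev. Lett. **126**, 240401 (2021).

[8] U. Sharell and T. Enss, arXiv:2605.28606.

[9] J.-N. Cui, Z. Zhou, and M. Sun, Front. Phys. **19**, 22201 (2024).

[10] E. Altman and A. Vishwanath, Phys. Rev. Lett. **95**, 110404 (2005).

[11] S. Matyjaśkiewicz, M. H. Szymańska, and K. Góral, Phys. Rev. Lett. **101**, 150410 (2008).

[12] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[13] Y. Goto, arXiv:2612.22150.

[14] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[15] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer, 1987 and 1997).

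[16] M. Gaudin, Nucl. Phys. **15**, 89 (1960).
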